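\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\Up}{\Upsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Ui}{U^{\imath}}
\newcommand{\F}{{\bf F}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{Universal $K$-Matrices of Generalized $q$-Onsager Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit product formula for the universal $K$-matrix of every split quantum symmetric pair of affine type, twisted or untwisted, by writing the currents of the coideal subalgebra as sums of two fields. This also yields vertex representations of the generalized $q$-Onsager algebras.
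\end{abstract}

\section{Introduction}

The universal $R$-matrix of a quantum affine algebra was first written as an ordered product over the positive roots by Khoroshkin-Tolstoy \cite{KT1} and Levendorskii-Soibelman-Stukopin \cite{LSS}. Proofs for all types were given by Damiani \cite{D1,D2}. The factor attached to the imaginary roots is the starting point of the theory of $q$-characters \cite{FR}.

In the presence of a boundary the quantum affine algebra is replaced by a coideal subalgebra. The basic examples are the generalized $q$-Onsager algebras \cite{BB}, which are the split affine quantum symmetric pairs \cite{Le,Ko1}. The quasi $K$-matrix $\Up$ and its two-leg version $\K$ were introduced by Bao-Wang \cite{BW1} and constructed in general in \cite{BaK,Ko2,BW2}. Up to Cartan factors and conventions they are the universal solutions of the reflection equation \cite{AV1,AV2}. Both are defined by a recursion. In finite type Dobson-Kolb \cite{DK} conjectured that $\Up$ is a product of rank one factors and proved this in many cases, and Wang-Zhang \cite{WZ} proved it in general. Their arguments follow a reduced word for the longest element and do not reach imaginary roots. As far as we know, no closed formula has been found in affine type, even for the $q$-Onsager algebra itself.

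In this paper we give such a formula, for both $\K$ and $\Up$, for every split affine pair. The imaginary roots contribute a Gaussian with a linear term. For $A_1^{(1)}$ this factor of $\Up$ is
\[
\exp\sum_{m\ge1}\Big(\frac{m(q-q^{-1})}{2[2m]}\,h_m^2+\frac{(q^m-q^{-m})^2}{[4m]}\,h_{2m}\Big).
\]
Non-split pairs are not treated.

The idea comes from the level one construction of Jing-Koyama-Misra \cite{JKM}. There a current is a sum of two fields of the same kind, and the unwanted delta functions cancel between the mixed products. We show that the currents of a generalized $q$-Onsager algebra take this shape after conjugation by one half of $\Up$. Computing the second field in two ways determines the imaginary factor. On a level one Fock space the two fields give a vertex representation.

Several ingredients have earlier sources. Our normal product, and the Wick formula (\ref{wick}), are a form of the star product of Kolb-Yakimov \cite{KY}; its link with $q$-Hermite polynomials is in \cite{CKY}. Root vectors and current relations for the untwisted algebras are due to Baseilhac-Kolb \cite{BsK}, Lu-Wang \cite{LW} and Zhang \cite{Z}. At level zero, and modulo terms that raise the weight, formula (\ref{twoH}) was found in untwisted classical types by Prze\'zdziecki and Li \cite{P,LP}. Conjugation by half of $\Up$ imitates the twist of \cite{KT2}. Sums of fields also appear in the comodule algebra of \cite{FJMV}, and Gaussians in the boundary states of \cite{JKKKM}.

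Section two fixes the notation and lists the known results that we use. Section three states the theorems. Section four proves them and ends with the $q$-Onsager algebra for arbitrary boundary parameters.

\section{Quantum affine algebras and $q$-Onsager algebras}

Let $(a_{ij})_{0\le i,j\le n}$ be an affine Cartan matrix with root lattice $Q$, positive cone $Q_+$ and null root $\delta$. We use the usual numbering, except that $\al_0$ is the longest simple root in type $A_{2n}^{(2)}$. Thus $\al_0$ always has coefficient $1$ in $\delta$. Write $\al_i\cdot\al_j=d_ia_{ij}$ with coprime positive integers $d_i$, and put
\[
q_i=q^{d_i},\qquad \xi_i=q_i-q_i^{-1},\qquad [m]_i=(q_i^m-q_i^{-m})/\xi_i .
\]

Let $\F$ be the algebraic closure of ${\bf C}(q)$. Let $U$ be the quantum affine algebra over $\F$ with Chevalley generators $E_i,F_i,K_i^{\pm1}$, counit $\varepsilon$ and coproduct
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
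\]
It is graded by $Q$, and $|x|$ denotes the weight of $x$. We write $K_\mu=\prod K_i^{\mu_i}$ and $\gamma=K_\delta$. Let $\widehat U$ be the algebra of formal sums of homogeneous elements whose weights lie in finitely many cones $\nu+Q_+$.

Let $\sigma$ be the anti-involution that fixes $E_i,F_i$ and inverts $K_i$. Let $\omega$ be the involution
\[
\omega(E_i)=-q_iF_i,\qquad \omega(F_i)=-q_i^{-1}E_i,\qquad \omega(K_i)=K_i^{-1}.
\]
The formulas of \cite[37.1.3]{Lu} show that $\omega$ commutes with the braid group operators $T_i=T''_{i,1}$.

The subalgebra $U^+$ generated by the $E_i$ has a coassociative coproduct $r(x)=\sum x_{(1)}\otimes x_{(2)}$ with $r(E_i)=E_i\otimes1+1\otimes E_i$. It is multiplicative for the product $(x\otimes y)(x'\otimes y')=q^{|y|\cdot|x'|}xx'\otimes yy'$, and $r(\sigma x)=\sum\sigma x_{(2)}\otimes\sigma x_{(1)}$. There is a nondegenerate symmetric form on $U^+$ with $(1,1)=1$, $(E_i,E_j)=\delta_{ij}q_i/\xi_i$ and $(x,yy')=(r(x),y\otimes y')$. Let $\partial_i$ and $\partial_i'$ be the adjoints of left and right multiplication by $E_i$. Then \cite[1.2, 3.1.6]{Lu}
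\begin{align}
\partial_i(xy)&=\partial_i(x)y+q^{\al_i\cdot|x|}x\,\partial_i(y),\label{leib}\\
[x,F_i]&=q_i^{-1}\big(\partial_i'(x)K_i-K_i^{-1}\partial_i(x)\big).\label{xF}
\end{align}

We take the Drinfeld generators as in \cite{Be1,D3}. For $1\le i\le n$ let $p_i$ be the least positive integer such that $\al_i+p_i\delta$ is a root. The generators are $x^\pm_{i,k}$ and $h_{i,m}$ with $k,m\in p_i\Z$, $m\ne0$, and we set them equal to zero for other indices. If $t_i$ is the $i$-th fundamental translation in the extended braid group, then $x^+_{i,kp_i}=\pm t_i^{-k}(E_i)$ and $x^-_{i,-kp_i}=\pm t_i^{-k}(F_i)$ with the same sign, which is $+$ for $k=0$. Put $x_i^\pm(z)=\sum_k x^\pm_{i,k}z^{-k}$ and
\begin{align*}
\psi_i(z)&=\sum_{m\ge0}\psi_{i,m}z^m=\exp\Big(\xi_i\sum_{m>0}h_{i,m}z^m\Big),\\
\varphi_i(z)&=\sum_{m\ge0}\varphi_{i,m}z^m=\exp\Big(-\xi_i\sum_{m>0}h_{i,-m}z^m\Big).
\end{align*}
The generators satisfy
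\begin{align}
[h_{i,m},h_{j,l}]&=\delta_{m+l,0}\,b_{ij}(|m|)\,(\gamma^m-\gamma^{-m})/\xi_j,\label{hh}\\
[h_{i,m},x^\pm_{j,k}]&=\pm b_{ij}(|m|)\,\gamma^{(m\mp|m|)/2}x^\pm_{j,k+m},\label{hx}\\
[x^+_{i,k},x^-_{j,l}]&=\delta_{ij}\big(\gamma^{-l}K_i\psi_{i,k+l}-\gamma^{-k}K_i^{-1}\varphi_{i,-k-l}\big)/\xi_i .\label{xx}
\end{align}
Here $b_{ij}(m)=[m'a_{ij}]_i/m'$ if $m'=m/\max(p_i,p_j)$ is an integer, and $b_{ij}(m)=0$ otherwise. The one exception is the shortest simple root of $A_{2n}^{(2)}$, for which $b_{ii}(m)=[2m]_i\,(q^{2m}-(-1)^m+q^{-2m})/m$. In untwisted types we also use
\begin{equation}\label{quadx}
(z-q_i^{\pm2}w)x_i^\pm(z)x_i^\pm(w)+(w-q_i^{\pm2}z)x_i^\pm(w)x_i^\pm(z)=0 .
\end{equation}

Fix the doubly infinite reduced word $(i_k)_{k\in\Z}$ of \cite[Section 3]{BN}. The real root vectors are
\[
E_{\be_k}=T_{i_0}^{-1}T_{i_{-1}}^{-1}\cdots T_{i_{k+1}}^{-1}(E_{i_k})\quad(k\le0),\qquad
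E_{\be_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})\quad(k>0).
\]
The $F_{\be_k}$ are defined in the same way, and $q_{\be_k}=q_{i_k}$, $\xi_{\be_k}=\xi_{i_k}$. Let $R$ consist of $\delta$ and the positive real roots, ordered by
\[
\be_0\prec\be_{-1}\prec\cdots\prec\delta\prec\cdots\prec\be_2\prec\be_1 .
\]
Let $f_\delta:Q\to\Z$ be linear with $f_\delta(\delta)=0$ and $f_\delta(\al_i)=1$ for $i\ne0$. It is positive on the roots before $\delta$ and negative on those after it. Products over $R$ are always taken in increasing order.

Let $J=\{(i,m):1\le i\le n,\ m>0,\ p_i\,|\,m\}$. Put $M_\be=\F[E_\be]$ for real $\be$, and let $M_\delta\subset U^+$ be the polynomial algebra on the $h_{i,m}$, $(i,m)\in J$. The following facts are in \cite{Be2,D2,BN} and \cite[40.2]{Lu}.
\begin{itemize}
\item[(P1)] Ordered multiplication is a linear isomorphism from the restricted tensor product of the $M_\be$, $\be\in R$, onto $U^+$.
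\item[(P2)] If $S$ is an initial or a final segment of $R$, the ordered products of the $M_\be$, $\be\in S$, span a subalgebra $U_S$.
\item[(P3)] For $x_\be,y_\be\in M_\be$ one has $(\prod x_\be,\prod y_\be)=\prod(x_\be,y_\be)$. For real $\be$ one has $(E_\be^k,E_\be^k)=\prod_{j=1}^k\big((q_\be^{2j}-1)/\xi_\be^2\big)$.
\item[(P4)] For $k\in p_i\Z$ put $y_{i,k}=x^+_{i,-k}$ if $k\le0$, and $y_{i,k}=-K_{k\delta-\al_i}x^-_{i,k}$ if $k>0$. Then $y_{i,k}$ is $\pm E_{\al_i-k\delta}$ in the first case and $\pm E_{k\delta-\al_i}$ in the second.
\end{itemize}
Since $\omega$ commutes with the braid group, we have
\begin{equation}\label{omega}
\omega(E_\be)=-q_\be F_\be,\qquad \omega(x^+_{i,k})=-q_ix^-_{i,-k},\qquad \omega(h_{i,m})=-h_{i,-m}.
\end{equation}
The last formula follows from the second and (\ref{xx}).

The \emph{generalized $q$-Onsager algebra} $\Ui$ is the subalgebra of $U$ generated by
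\[
B_i=F_i-K_i^{-1}E_i\qquad(0\le i\le n).
\]
Any other nonzero coefficients of $K_i^{-1}E_i$ reduce to these by rescaling the $E_i$ and $F_i$. By \cite{BW1,Ko2,BW2,KY} there is a unique element $\K\in\prod_{\mu\in Q_+}\Ui\otimes U^+_\mu$ with constant term $1\otimes1$ such that
\begin{equation}\label{Kdef}
(B_i\otimes K_i^{-1}+1\otimes B_i)\,\K=\K\,(B_i\otimes K_i+1\otimes\sigma B_i)\qquad(0\le i\le n).
\end{equation}
The quasi $K$-matrix is $\Up=(\varepsilon\otimes1)\K$, and it satisfies $B_i\Up=\Up\,\sigma(B_i)$. Conversely $\K=\Delta(\Up)\,\mathcal R\,(\Up^{-1}\otimes1)$, where $\mathcal R$ is Lusztig's quasi $R$-matrix.

\section{The main results}

The \emph{normal product} is the linear map $W:U^+\to\Ui$ determined by
\begin{equation}\label{Wleft}
W(1)=1,\qquad W(E_ix)=-q_iB_iW(x)+q_iW(\partial_ix).
\end{equation}
Its existence is recalled in section four. The root vectors of $\Ui$ are the following polynomials in the $B_j$:
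\[
B_\be=-q_\be^{-1}W(E_\be),\qquad B_{i,k}=-q_i^{-1}W(y_{i,k}),\qquad H_{i,m}=W(h_{i,m})-\varepsilon(W(h_{i,m})).
\]
By (P4) each $B_{i,k}$ is $\pm B_\be$ for some $\be$, and $B_{i,0}=B_i$. We form the currents
\[
B_i(z)=\sum_{k\in p_i\Z}B_{i,k}z^{-k},\qquad \Theta_i(z)=\exp\Big(\xi_i\sum_{m>0}H_{i,m}z^m\Big).
\]

For a real root $\be$ let $\E_\be(b,y)\in\F[b][[y]]$ be the series with constant term $1$ such that
\begin{equation}\label{Edef}
\E_\be(b,q_\be^2y)=\big(1+q_\be\xi_\be^2\,y(y-b)\big)\,\E_\be(b,y).
\end{equation}
This is a generating function of continuous $q$-Hermite polynomials. We put
\begin{equation}\label{Upreal}
\Up_\be=\E_\be(0,E_\be)=\sum_{k\ge0}\frac{(q_\be\xi_\be^2)^k\,E_\be^{2k}}{(q_\be^4-1)(q_\be^8-1)\cdots(q_\be^{4k}-1)} .
\end{equation}

For each $m>0$ the matrix $c_{ij}(m)=b_{ij}(m)/\xi_j$, with $(i,m),(j,m)\in J$, is symmetric and invertible (see Lemma \ref{L2}). Define $h^*_{i,m}$ by $h_{i,m}=\sum_jc_{ij}(m)h^*_{j,m}$. Define series $g_i,\varrho_i$ and scalars $\la_{i,m}$ by
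\begin{gather*}
g_i(t)=\exp\Big(\xi_i\sum_{m>0}b_{ii}(m)t^m\Big),\qquad \varrho_i(t)=\frac{1+q_i^2g_i(t)}{1+q_i^2},\\
\exp\Big(\xi_i\sum_{m>0}\la_{i,m}z^m\Big)=\varrho_i(z^2)\,g_i(z^2)^{-1/2}.
\end{gather*}
At the exceptional node of $A_{2n}^{(2)}$ we have $\varrho_i(t)=(1-t^2)/((1-q^4t)(1+q^{-2}t))$. At every other node
\[
g_i(t)=\frac{1-q_i^{-2}t^{p_i}}{1-q_i^2t^{p_i}},\qquad
\varrho_i(t)=\frac{1-t^{p_i}}{1-q_i^2t^{p_i}},\qquad
\la_{i,2mp_i}=\frac{(q_i^m-q_i^{-m})^2}{2m\,\xi_i},
\]
and the remaining $\la_{i,m}$ vanish. We put
\begin{equation}\label{Upim}
\Up_\delta=\exp\sum_{(i,m)\in J}\big(\la_{i,m}+\tfrac12h_{i,m}\big)h^*_{i,m}.
\end{equation}

\begin{theorem}\label{T1}
For every affine Cartan matrix the $H_{i,m}$ commute with each other, and
\begin{equation}\label{main}
\K=\prod_{\be\in R}\K_\be,\qquad \Up=\prod_{\be\in R}\Up_\be,
\end{equation}
where $\K_\be=\E_\be(B_\be\otimes1,\,1\otimes E_\be)$ for real $\be$ and
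\[
\K_\delta=\exp\Big(\sum_{(i,m)\in J}H_{i,m}\otimes h^*_{i,m}\Big)\,(1\otimes\Up_\delta).
\]
\end{theorem}

Write $\Up_{\prec\be}$ and $\Up_{\succ\be}$ for the products of the factors before and after $\Up_\be$. Let $\Phi(u)=\Up_{\prec\delta}^{-1}\,u\,\Up_{\prec\delta}$ and $\check z=(\gamma z)^{-1}$, and let $\delta(z)=\sum_{k\in\Z}z^k$.

\begin{theorem}\label{T2}
The following identities hold in $\widehat U$:
\begin{align}
\Up_{\prec\be}^{-1}B_\be\Up_{\prec\be}&=F_\be-K_\be^{-1}E_\be,\label{tworeal}\\
\Phi(H_{i,m})&=\gamma^{-m}h_{i,m}-h_{i,-m}+(\gamma^{-m}-1)\la_{i,m},\label{twoH}\\
\Phi(B_i(z))&=x_i^-(z)-\varrho_i(\check z^2)\,x_i^+(\check z)\,\psi_i(\check z)K_i .\label{twoB}
\end{align}
Moreover
\begin{equation}\label{HB}
[H_{i,m},B_{j,k}]=b_{ij}(m)(B_{j,k-m}-B_{j,k+m}),
\end{equation}
and in untwisted types
\begin{multline}\label{BB}
(q_i^2z-w)B_i(z)B_i(w)+(q_i^2w-z)B_i(w)B_i(z)\\
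=\xi_i^{-1}(w-z)\,\delta(zw)\big(\Theta_i(z)-\Theta_i(w)\big).
\end{multline}
\end{theorem}

In untwisted types, (\ref{HB}) and (\ref{BB}) are the relations of \cite{BsK,LW,Z} up to normalization. We include them because they connect the $H_{i,m}$ in $\K_\delta$ with the known imaginary root vectors, and compute them from the real ones.

The algebra $\widehat U$ acts on every $Q$-graded highest weight module. Hence $\Phi$ defines a representation of $\Ui$ on such a module, isomorphic to the restriction. Inserting the level one operators of \cite{FJ} or \cite{JKM} into (\ref{twoH}) and (\ref{twoB}) gives a vertex representation. In the simply laced untwisted types it reads
\[
B_i(z)\longmapsto x_i^-(z)-\frac{1-q^{-2}z^{-2}}{1-z^{-2}}\,x_i^+(q^{-1}z^{-1})\,\psi_i(q^{-1}z^{-1})K_i ,
\]
with the fraction expanded in $z^{-1}$. Each summand is a single normally ordered exponential.

Finally let $V$ be a finite-dimensional $U$-module of type $1$, so that $\gamma=1$ on $V$. Let $V_z$ be $V\otimes\F((z))$ with $E_0$ and $F_0$ rescaled by $z$ and $z^{-1}$. For irreducible modules the $K$-matrix is known to be rational up to a scalar series \cite{AV3}. The next result locates the non-rational part for every $V$: it is the explicit factor $\Up_\delta$.

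\begin{corollary}\label{C}
The factors $\Up_{\prec\delta}$ and $\Up_{\succ\delta}$ act on $V_z$ by unipotent matrices with entries in $\F(z)$.
\end{corollary}

\section{Proof of the main theorems}

We first prove (\ref{main}) with undetermined constants in place of the $\la_{i,m}$. This is enough to split the currents into two fields, and the splitting then fixes the constants.

\medskip
\noindent{\bf Normal products}.
Define $W(x)$ by pairing the second leg of $\K$ with $x$. Thus
\begin{equation}\label{canon}
\K=\sum_xW(x)\otimes x^\vee,
\end{equation}
where $\{x\}$ and $\{x^\vee\}$ are dual homogeneous bases of $U^+$. Insert (\ref{xF}) into (\ref{Kdef}) and separate the terms in $K_i^{-1}U^+$ from those in $U^+K_i$. This gives
\begin{align*}
(1\otimes\partial_i)\K&=q_i(1\otimes E_i-B_i\otimes1)\K,\\
(1\otimes\partial_i')\K&=q_i\K(1\otimes E_i-B_i\otimes1).
\end{align*}
The first equation is (\ref{Wleft}), so $W$ is the normal product. The second is
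\begin{equation}\label{Wright}
W(xE_i)=-q_iW(x)B_i+q_iW(\partial_i'x).
\end{equation}
Put $\vev x=\varepsilon(W(x))$. Then $\vev{E_ix}=q_i\vev{\partial_ix}$, so $\vev x=0$ unless $|x|\in2Q$. In particular $\vev{E_\be}=0$, since a real root is conjugate to a simple root.

Let $\dagger$ be the anti-automorphism of $U^+$ with $E_i^\dagger=-q_iE_i$. Define algebra homomorphisms $e,e':U^+\to U$ by
\[
e(x)=q^{\mu\cdot\mu/2}K_\mu^{-1}x,\qquad e'(x)=q^{\mu\cdot\mu/2}xK_\mu\qquad(\mu=|x|).
\]

\begin{lemma}\label{L1}
For $x,y\in U^+$ we have
\begin{align}
W(x)W(y)&=\sum(x_{(2)}^\dagger,y_{(1)})\,W(x_{(1)}y_{(2)}),\label{wick}\\
W(x)&=\sum\vev{x_{(2)}}\,\omega(x_{(1)})\,K_{|x_{(2)}|}^{-1}\,e(x_{(3)}),\label{nf}\\
\Up^{-1}W(x)\Up&=\sum\vev{\sigma x_{(2)}}\,e'(x_{(1)})\,K_{|x_{(2)}|}\,\omega(x_{(3)}).\label{nf2}
\end{align}
\end{lemma}

\noindent{\it Proof}. Coassociativity gives $r\partial_i=(\partial_i\otimes1)r$ and $(\partial_i'\otimes1)r=(1\otimes\partial_i)r$.

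Let $L(x)$ be left multiplication by $x$, and let $D(x)$ be the adjoint of $L(x^\dagger)$. Then $D$ is a homomorphism and $D(E_i)=-q_i\partial_i$. Put $N(x)=\sum L(x_{(1)})D(x_{(2)})$. Formula (\ref{wick}) says that $W(x)W(y)=W(N(x)y)$, and for $x=E_i$ this is (\ref{Wleft}). By (\ref{leib}),
\begin{align*}
N(E_ix)&=L(E_i)N(x)-q_i\sum q^{\al_i\cdot|x_{(1)}|}L(x_{(1)})\,\partial_i\,D(x_{(2)})\\
&=N(E_i)N(x)+q_iN(\partial_ix).
\end{align*}
Since also $W(E_ix)=W(E_i)W(x)+q_iW(\partial_ix)$, induction on $|x|$ proves (\ref{wick}).

Let $Z(x)$ be the right side of (\ref{nf}). In the iterated coproduct of $E_ix$ the letter $E_i$ goes to one of three legs. Hence $Z(E_ix)=\omega(E_i)Z(x)+Z_2+Z_3$, where
\begin{align*}
Z_2&=q_i\sum q^{\al_i\cdot|x_{(1)}|}\vev{\partial_ix_{(2)}}\,\omega(x_{(1)})\,K^{-1}_{|x_{(2)}|+\al_i}\,e(x_{(3)}),\\
Z_3&=\sum q^{\al_i\cdot|x_{(1)}|}\vev{x_{(2)}}\,\omega(x_{(1)})\,e(E_i)\,K^{-1}_{|x_{(2)}|}\,e(x_{(3)}).
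\end{align*}
Applying $\omega$ to (\ref{xF}) gives
\begin{equation}\label{Ey}
[E_i,\omega(y)]=\omega(\partial_i'y)K_i^{-1}-K_i\,\omega(\partial_iy),
\end{equation}
and therefore
\[
e(E_i)\omega(y)=q^{\al_i\cdot|y|}\omega(y)e(E_i)-q_i\,\omega(\partial_iy)+q_iK_i^{-1}\omega(\partial_i'y)K_i^{-1}.
\]
With $y=x_{(1)}$, these three terms contribute $Z_3$, $-q_iZ(\partial_ix)$ and $Z_2$ to $e(E_i)Z(x)$. As $\omega(E_i)+e(E_i)=-q_iB_i$, the map $Z$ satisfies (\ref{Wleft}). So $Z=W$.

The map $x\mapsto\Up^{-1}W(x)\Up$ satisfies (\ref{Wleft}) with $\sigma B_i$ in place of $B_i$. By (\ref{Wright}) so does $\sigma W\sigma$, and the two maps agree. Now (\ref{nf2}) follows from (\ref{nf}), because $\sigma e\sigma=e'$ and $\sigma\omega\sigma=\omega$. \hfill$\Box$

\medskip
\noindent{\bf Root vectors}.
For each $\be\in R$ there is a linear function $f_\be:Q\to\Z$ which vanishes on $\be$, is positive on the earlier roots and is negative on the later ones. We have already defined $f_\delta$. For $\be=\be_k=w\al_{i_k}$, where $w$ is the Weyl group element in the definition of $E_{\be_k}$, take the sum of the coefficients of the $\al_j$, $j\ne i_k$, in $w^{-1}\mu$, and change its sign if $k\le0$. This works because the positive roots made negative by $w^{-1}$ are exactly the earlier ones if $k\le0$, and exactly the later ones if $k>0$.

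Once $\be$ is fixed we call $f_\be(|u|)$ the \emph{degree} of $u$. The part of degree zero of $U_{\preceq\be}$, and also of $U_{\succeq\be}$, is $M_\be$. By (P1) and (P3) the form is nondegenerate on $M_\be$. For $p\in M_\be$ let $p^\perp$ be the adjoint of multiplication by $p$ on $M_\be$.

\begin{lemma}\label{L2}
(i) If $S$ is an initial segment of $R$ with complement $S'$, then $r(U_S)\subset U^+\otimes U_S$ and $r(U_{S'})\subset U_{S'}\otimes U^+$.

(ii) On $M_\delta$ we have $h_{i,m}^\perp=\sum_jc_{ij}(m)\,\partial/\partial h_{j,m}$. In particular $c_{ij}(m)=(h_{i,m},h_{j,m})$ is a symmetric invertible matrix.

(iii) Let $p=E_\be$ if $\be$ is real, and $p=h_{i,m}$ if $\be=\delta$. Then
\begin{equation}\label{prim}
r(p)=p\otimes1+1\otimes p+\sum p'\otimes p'',\qquad \deg p''=-\deg p'>0,
\end{equation}
and for $y\in M_\be$
\begin{equation}\label{rule}
W(p)W(y)=W\big(py-q^{|p|\cdot|p|/2}\,p^\perp y\big).
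\end{equation}
\end{lemma}

\noindent{\it Proof}. (i) Let $A$ and $A'$ be the augmentation ideals of $U_S$ and $U_{S'}$. By (P1) and (P2), $AU_{S'}=AU^+$ is a right ideal and $U_SA'=U^+A'$ is a left ideal. By (P3) their orthogonal complements are $U_{S'}$ and $U_S$. The assertion is the dual statement.

(ii) Let $x,y\in U^+_\mu$. Modulo the left ideal $\sum UE_i$, the element $x\,\omega(y)$ is congruent to a unique combination of the $K_\nu$. Write $x$ as a sum of elements $x'E_i$ and use (\ref{Ey}). Induction shows that only $\nu\in-\mu+Q_+$ occur, and that the coefficient of $K_\mu^{-1}$ is $(x,y)$. For $y\in M_\delta$, (\ref{hh}) and (\ref{omega}) give
\[
h_{i,m}\,\omega(y)\equiv(\gamma^{-m}-\gamma^m)\sum_jc_{ij}(m)\,\omega(\partial y/\partial h_{j,m}).
\]
Multiply on the left by $x\in M_\delta$ and take the lowest power of $\gamma$. We get $(xh_{i,m},y)=\sum_jc_{ij}(m)(x,\partial y/\partial h_{j,m})$.

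(iii) By (i) we have $r(M_\be)\subset U_{\succeq\be}\otimes U_{\preceq\be}$. So the part of $r(p)$ with both legs of degree zero lies in $M_\be\otimes M_\be$. The element $p$ is orthogonal to any product of two elements of $M_\be$ of nonzero weight. This holds by weight for real $\be$, and by (ii) for $\delta$. Hence (\ref{prim}) holds.

Now apply (\ref{wick}) to $p$ and $y$. Since $\deg p_{(2)}\ge0\ge\deg y_{(1)}$, only terms of degree zero contribute. Thus
\[
W(p)W(y)=W(py)+\sum(p^\dagger,y_{(1)})W(y_{(2)}),
\]
where the sum runs over the part of $r(y)$ in $M_\be\otimes M_\be$. It remains to show that $p^\dagger+q^{|p|\cdot|p|/2}p$ is orthogonal to $M_\be$. For every $x$ of nonzero weight,
\[
\sum q^{|x_{(2)}|\cdot|x_{(2)}|/2}\,x_{(2)}\,x_{(1)}^\dagger=0,
\]
because for $x=x'E_i$ the two terms produced by $r(E_i)$ cancel. Therefore $p^\dagger+q^{|p|\cdot|p|/2}p$ lies in $\sum p''U^+$. This space is orthogonal to $M_\be$, since $\deg p''>0$ while the first legs of $r(M_\be)$ have degree at most zero. \hfill$\Box$

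\medskip
\noindent{\bf Proof of the factorization (\ref{main})}.
Let $x\in M_\be$ and $y\in U_{\succ\be}$. By Lemma \ref{L2}(i) we have $\deg x_{(2)}\ge0$, while $\deg y_{(1)}<0$ unless $y_{(1)}$ is a scalar. So (\ref{wick}) gives $W(x)W(y)=W(xy)$. Hence $W$ is multiplicative on ordered products. By (P1), (P3) and (\ref{canon}) we obtain $\K=\prod\K_\be$, where $\K_\be$ now denotes the sum (\ref{canon}) over dual bases of $M_\be$. We compute these sums.

For real $\be$ write $\K_\be=\sum_ku_k\otimes E_\be^k$ with $u_k=W(E_\be^k)/(E_\be^k,E_\be^k)$. Take $y=E_\be^k$ in (\ref{rule}) and use (P3). With $u_0=1$ and $u_{-1}=0$ the result is
\[
(q_\be^{2k+2}-1)u_{k+1}=q_\be\xi_\be^2(u_{k-1}-B_\be u_k).
\]
This is (\ref{Edef}) with $b=B_\be$. As $\varepsilon(B_\be)=0$, the corresponding factor of $\Up$ is (\ref{Upreal}).

For $\be=\delta$, (\ref{rule}) gives $W(h)W(h')=W(hh')-(h,h')$ for any two generators $h,h'$ of $M_\delta$. So the $W(h_{i,m})$ commute. For $p=\sum s_{i,m}h_{i,m}$ with commuting indeterminates $s_{i,m}$, it also gives
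\[
\exp W(p)=W\big(\exp(p-p^\perp)\,1\big)=\exp\big(-\tfrac12(p,p)\big)\,W(\exp p).
\]
By Lemma \ref{L2}(ii) the canonical element of $M_\delta$ is $\exp\sum h_{i,m}\otimes h^*_{i,m}$. Substituting $s_{i,m}=1\otimes h^*_{i,m}$, we find
\[
\K_\delta=\exp\sum_{(i,m)\in J}\Big(W(h_{i,m})\otimes h^*_{i,m}+\tfrac12\otimes h_{i,m}h^*_{i,m}\Big).
\]
This proves Theorem \ref{T1} with $\la_{i,m}$ replaced by $\vev{h_{i,m}}$. Until the two are shown to be equal, $\Up_\delta$ denotes (\ref{Upim}) with this replacement.

\medskip
\noindent{\bf The two fields}.
Fix $\be\in R$. For $u\in\Ui$ and $u'=\Up^{-1}u\Up$, the factorization gives
\begin{equation}\label{sq}
\Up_{\prec\be}^{-1}\,u\,\Up_{\prec\be}=\Up_\be\,\big(\Up_{\succ\be}\,u'\,\Up_{\succ\be}^{-1}\big)\,\Up_\be^{-1}.
\end{equation}
Here $\Up_{\prec\be}-1$ has only positive degrees, $\Up_\be$ has degree zero, and $\Up_{\succ\be}-1$ has only negative degrees. Suppose that $u$ has degrees $\ge a$ and $u'$ has degrees $\le b$, with components $u_a$ and $u'_b$ in these extreme degrees. Then (\ref{sq}) has degrees between $a$ and $b$. Its component of degree $a$ is $u_a$, and its component of degree $b$ is $\Up_\be u'_b\Up_\be^{-1}$.

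We apply this to $u=W(x)$. A term of (\ref{nf}) has degree
\[
d=\deg x_{(3)}-\deg x_{(1)},
\]
and the corresponding term of (\ref{nf2}) has degree $-d$.

First let $x=p$ be as in Lemma \ref{L2}(iii). By (\ref{prim}) we have $d\ge0$, with equality only for the three terms in which $p$ lies in a single leg. Hence $a=b=0$ and
\begin{equation}\label{sqp}
\begin{split}
\Up_{\prec\be}^{-1}W(p)\Up_{\prec\be}&=\omega(p)+\vev pK_{|p|}^{-1}+e(p)\\
&=\Up_\be\big(\omega(p)+\vev{\sigma p}K_{|p|}+e'(p)\big)\Up_\be^{-1}.
\end{split}
\end{equation}
By (\ref{omega}), the first line gives (\ref{tworeal}), and also (\ref{twoH}) with $\vev{h_{i,m}}$ in place of $\la_{i,m}$.

Next let $\be=\delta$ and $x=y_{i,k}$. If $k\le0$, then $x\in U_{\prec\delta}$ has degree $1$. By Lemma \ref{L2}(i), $\deg x_{(3)}\ge0$ and $\deg x_{(1)}\le1$. So $d\ge-1$, with equality only for $x\otimes1\otimes1$. The extreme components of $u$ and $u'$ are then $\omega(x)$ and $e'(x)$. If $k>0$, then $x\in U_{\succ\delta}$ has degree $-1$. In the same way $d\ge-1$, with equality only for $1\otimes1\otimes x$, and the extreme components are $e(x)$ and $\omega(x)$. In both cases (\ref{omega}) gives
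\[
u_{-1}=-q_i\,x^-_{i,k},\qquad u'_1=q_i\,\gamma^{-k}x^+_{i,-k}K_i .
\]
All weights of $\Phi(u)$ lie in $|x|+2Q$, so there is no component of degree zero. Only two terms remain:
\begin{equation}\label{two}
\Phi(B_{i,k})=x^-_{i,k}-\gamma^{-k}\,\Up_\delta\,x^+_{i,-k}\,\Up_\delta^{-1}K_i .
\end{equation}

\medskip
\noindent{\bf The constants $\la_{i,m}$}.
We compute the second term of (\ref{two}) in two ways. By (\ref{hx}), moving a series in $M_\delta$ from the left of $x_i^+(z)$ to its right replaces $h_{j,m}$ by $h_{j,m}+b_{ji}(m)z^m$, and $h^*_{j,m}$ by $h^*_{j,m}+\delta_{ij}\xi_iz^m$. Hence
\begin{equation}\label{adj}
\Up_\delta\,x_i^+(z)\,\Up_\delta^{-1}=\kappa_i(z)\,x_i^+(z)\,\psi_i(z),
\end{equation}
where
\[
\kappa_i(z)=g_i(z^2)^{1/2}\exp\Big(\xi_i\sum_{m>0}\vev{h_{i,m}}z^m\Big).
\]

On the other hand, by (\ref{Upreal}) and (P4), $\Up_{\prec\delta}$ is $1+P$ plus terms of degree at least $4$, where
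\[
P=\sum_{j=1}^n\sum_{k\ge0}\frac{\xi_j}{1+q_j^2}\,(x^+_{j,k})^2 .
\]
So the component of degree $1$ of $\Phi(B_i)$ is $-K_i^{-1}E_i+[F_i,P]$. By (\ref{xx}),
\[
(1+q_i^2)[F_i,P]=K_i^{-1}E_i+E_iK_i^{-1}-\sum_{k\ge0}\big(q_i^2\psi_{i,k}x^+_{i,k}+x^+_{i,k}\psi_{i,k}\big)K_i .
\]
The first two terms add up to $(1+q_i^2)K_i^{-1}E_i$. Comparison with (\ref{two}) for $k=0$ gives
\[
\Up_\delta E_i\Up_\delta^{-1}=\frac1{1+q_i^2}\sum_{k\ge0}\big(q_i^2\psi_{i,k}x^+_{i,k}+x^+_{i,k}\psi_{i,k}\big).
\]
Since $\psi_i(z)x_i^+(z)=g_i(z^2)x_i^+(z)\psi_i(z)$, the right side is the constant term of $\varrho_i(z^2)x_i^+(z)\psi_i(z)$. The left side is the constant term of (\ref{adj}). Use (P1) to compare the coefficients of the $x^+_{i,k}$, $k\ge0$, that carry no factor from $M_\delta$. Both scalar series are series in $z^{p_i}$, so we obtain
\[
\kappa_i(z)=\varrho_i(z^2),\qquad\mbox{that is,}\qquad \vev{h_{i,m}}=\la_{i,m}.
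\]
This completes the proof of Theorem \ref{T1} and of (\ref{twoH}). Formula (\ref{twoB}) follows from (\ref{two}) and (\ref{adj}).

\medskip
\noindent{\bf Proof of relations (\ref{HB}) and (\ref{BB})}.
By (\ref{sqp}), up to central terms $\Phi(H_{i,m})$ equals both $\gamma^{-m}h_{i,m}-h_{i,-m}$ and $\Up_\delta(\gamma^mh_{i,m}-h_{i,-m})\Up_\delta^{-1}$. Commute the first expression with the first term of (\ref{two}), and the second with the second. Then (\ref{hx}) gives (\ref{HB}).

For (\ref{BB}) write (\ref{twoB}) as $X(z)-Y(z)$. In the products below, each coefficient is a finite sum in each weight. We have $X(z)=x_i^-(z)$ and $Y(z)=\Up_\delta x_i^+(\check z)K_i\Up_\delta^{-1}$. By (\ref{quadx}), the products $XX$ and $YY$ contribute nothing. So the image under $\Phi$ of the left side of (\ref{BB}) is $-\Gamma(z,w)-\Gamma(w,z)$, where
\[
\Gamma(z,w)=(q_i^2z-w)X(z)Y(w)+(q_i^2w-z)Y(w)X(z).
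\]
Relations (\ref{hx}) and (\ref{xx}) give
\begin{align*}
(q_i^2w-z)\,\psi_i(\check w)K_i\,x_i^-(z)&=(w-q_i^2z)\,x_i^-(z)\,\psi_i(\check w)K_i,\\
\xi_i\,[x_i^+(\check w),x_i^-(z)]&=\delta(\gamma^2zw)K_i\psi_i(\check z)-\delta(zw)K_i^{-1}\varphi_i(z).
\end{align*}
By the first formula, $\Gamma(z,w)=(w-q_i^2z)\varrho_i(\check w^2)[x_i^+(\check w),x_i^-(z)]\psi_i(\check w)K_i$. From (\ref{twoH}), (\ref{hh}) and the Campbell-Hausdorff formula we get
\[
\varrho_i(\gamma^{-2}z^2)\,\varphi_i(z)\,\psi_i(\gamma^{-1}z)=\varrho_i(z^2)\,\Phi(\Theta_i(z)).
\]
Now $\check w^2=z/w$ against the first delta function, $z^2=z/w$ against the second, and $(w-q_i^2z)\varrho_i(z/w)=w-z$. Therefore
\[
\Gamma(z,w)=\frac{w-z}{\xi_i}\Big(\delta(\gamma^2zw)K_i^2\psi_i(\check z)\psi_i(\check w)-\delta(zw)\,\Phi(\Theta_i(z))\Big).
\]
The first term is antisymmetric in $z$ and $w$, so it cancels between the two mixed products. The second gives (\ref{BB}). Theorem \ref{T2} is proved.

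\medskip
\noindent{\bf Proof of Corollary \ref{C}}.
We argue as is done for $R$-matrices in \cite{GTW}. The operator ${\rm ad}\,h_{i,p_i}$ shifts the index of $x^+_{i,k}$, and ${\rm End}\,V$ is finite-dimensional. So some nonzero polynomial $\pi$ satisfies $\pi(u)x_i^+(u^{-1})=0$ on $V$. By (\ref{xx}),
\[
\pi(u)K_i\psi_i(u)=\pi(u)K_i^{-1}\varphi_i(u^{-1}).
\]
Thus $\psi_i(u)$ is rational, with value $K_i^{-2}$ at infinity. It follows that the joint eigenvalues of the commuting operators
\[
A_{i,m}=z^mh_{i,m}-z^{-m}h_{i,-m}
\]
determine the weight. An endomorphism of $V_z$ that commutes with all $A_{i,m}$ therefore preserves the weight spaces.

Consider the equations $H_{i,m}G=GA_{i,m}$ on $V_z$, where $G-1$ is required to raise weights strictly. They form a linear system over $\F(z)$. By (\ref{twoH}), $G=\Up_{\prec\delta}$ is a solution over $\F((z))$. If $G'$ is another, then $G^{-1}G'$ commutes with the $A_{i,m}$, and so $G'=G$. A unique solution is defined over $\F(z)$. The same argument applies to $\Up_{\succ\delta}$, which by (\ref{sq}) conjugates $\Up^{-1}H_{i,m}\Up\in U$ to $A_{i,m}$. \hfill$\Box$

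\medskip
\noindent{\bf The $q$-Onsager algebra}.
Let $\chi$ be a character of $\Ui$ and put $s_i=\chi(B_i)$. By (\ref{Kdef}), $(\chi\otimes1)\K$ is the quasi $K$-matrix for the generators $B_i+s_iK_i^{-1}$. So Theorem \ref{T1} also covers these boundary parameters.

In type $A_1^{(1)}$ the values $s_0,s_1$ are arbitrary. We drop the index $i=1$ from the loop generators and choose the signs so that $y_1=E_0$. By (\ref{HB}), $\chi(B_{1,k})=s_{k+1}$, with the subscript of $s$ read modulo $2$. The coefficients of $z^0w^{-l}$, $l\ge0$, in (\ref{BB}) then give
\[
\exp\Big(\xi\sum_{m>0}\chi(H_m)z^m\Big)=1+q\xi^2\,\frac{z(s_0+s_1z)(s_1+s_0z)}{(1-z^2)^2}.
\]
Write $\E$ for the series (\ref{Edef}) with $q_\be=q$. Since $\E(-b,-y)=\E(b,y)$, we have
\begin{multline*}
(\chi\otimes1)\K=\E(s_1,y_0)\,\E(s_0,y_{-1})\,\E(s_1,y_{-2})\cdots\\
\times\exp\Big(\sum_{m>0}\frac{m\xi}{[2m]}\big(\chi(H_m)+\la_m+\tfrac12h_m\big)h_m\Big)\cdots\E(s_1,y_2)\,\E(s_0,y_1).
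\end{multline*}
On the two-dimensional module, $x_k^+$ and $x_k^-$ act by $z^k$ times the matrix units $e_{12}$ and $e_{21}$. The three parts of the product multiply to
\[
\begin{pmatrix}1&-\xi\,\dfrac{s_1+s_0z}{1-z^2}\\[3mm] q\xi z\,\dfrac{s_0+s_1z}{1-z^2}&1\end{pmatrix}
\]
times the eigenvalue of the exponential on the lowest weight vector. Up to a constant antidiagonal factor and a change of gradation, this matrix is the reflection matrix of Ghoshal-Zamolodchikov \cite{GZ}.

\end{document}
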